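\documentclass{elsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\K}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\DeclareMathOperator{\GL}{\bf GL}
\DeclareMathOperator{\Mn}{\bf M}
\DeclareMathOperator{\Rep}{\bf Rep}
\DeclareMathOperator{\Aut}{\bf Aut}
\DeclareMathOperator{\Isom}{\bf Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{frontmatter}
\title{Neutrality of Differential Tannakian Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

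\begin{abstract}
Let $\K$ be a field of characteristic zero with finitely many commuting derivations. We show that every differential Tannakian category over $\K$ is the category of representations of a pro-linear differential algebraic group if and only if $\K$ has cohomological dimension at most one and has injective dimension at most one over its ring of linear differential operators. The second condition always holds for one derivation, and it is equivalent to every fibre functor over $\K$ admitting a differential structure. The same two conditions characterise the fields of constants over which parametrised Picard--Vessiot extensions always exist. For two parameters, an algebraically closed field of constants is not enough.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A differential Tannakian category is a Tannakian category over a field $\K$ with commuting derivations $\Delta=\{\partial_1,\ldots,\partial_m\}$ whose objects can be prolonged with respect to each $\partial_i$. The basic example is the category $\Rep_G$ of representations of a pro-linear differential algebraic group $G$. For $m=1$, Ovchinnikov \cite{Ovch} adapts a construction of Deligne \cite{Deligne} to obtain a fibre functor from a ring object $B$, and identifies the category with some $\Rep_G$ under the additional assumption $\Hom(\one,B)\cong\K$. This raises the question of when a differential fibre functor exists over $\K$ itself.

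We determine the fields $\K$ of characteristic zero over which it always does, for any number of derivations. Write $\dim\K\Le1$ if all finite extensions of $\K$ have trivial Brauer group, and let $\ldim\K$ be the injective dimension of $\K$ as a left module over the ring $\K[\Delta]$ of linear differential operators. Our main result, Theorem~\ref{MainTheorem}, says that {\it every differential Tannakian category over $\K$ is equivalent to some $\Rep_G$ if and only if}
$$
\dim\K\Le1\quad\text{and}\quad\ldim\K\Le1.
$$
The category is not required to be finitely generated. By Theorem~\ref{SecondTheorem}, the second inequality alone holds if and only if every ordinary fibre functor over $\K$ can be made differential. This inequality is automatic for $m=1$. So, for one derivation, the additional assumption can be replaced by the neutrality of the underlying Tannakian category, which is clearly necessary. It can be dropped altogether if $\K$ is algebraically closed or is, for instance, $\C(t)$.

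Linear differential algebraic groups \cite{Cassidy} are the Galois groups of linear differential equations with parameters. Cassidy and Singer \cite{CS} constructed parametrised Picard--Vessiot (PPV) extensions when the field of constants $\K$ is differentially closed. The Tannakian formalism for these groups was developed for one derivation in \cite{OvchTannakian,Ovch,Kamensky}, and for several by Gillet, Gorchinskiy, and Ovchinnikov \cite{GGO}. The last paper obtains differential fibre functors over differentially closed fields. It also obtains PPV extensions when $\K$ is relatively differentially closed in the field of coefficients; see \cite{LSN,LSP} for related model-theoretic results. Wibmer \cite{Wibmer} proved that, for one parameter, it suffices that $\K$ be algebraically closed, and explained why integrability conditions stop his method there. (His theorem also covers difference equations, which we do not consider.) The fields over which all torsors under linear differential algebraic groups are trivial were described by Pillay \cite{Pillay} and by Minchenko and Ovchinnikov \cite{MO}. Their results concern uniqueness of differential fibre functors, and ours is the counterpart for existence.

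For parametrised equations we prove the following. PPV extensions exist for all equations with field of constants $\K$ exactly when the two inequalities above hold. If $\ldim\K\Le1$, in particular if there is one parameter, then an equation has a PPV extension if and only if it has an ordinary Picard--Vessiot extension. Finally, an explicit dilogarithmic equation shows that Wibmer's theorem does not extend to two parameters.

The {\it main difficulty} is integrability. Making a fibre functor differential means solving non-linear zero-curvature equations in a Lie algebra that is usually of infinite dimension. We show that a minimal subalgebra in which the curvature can be placed is pro-nilpotent, so that only linear obstructions remain. The idea of passing to a minimal subobject comes from the proof of the Grothendieck--Springer theorem on non-abelian $H^2$ \cite{Springer}. Our curvature formalism is the analogue, for a fibre functor, of the one used for a single object by Gorchinskiy and Ovchinnikov \cite{GO}. The transfinite induction in Section~\ref{extending} follows Deligne's proof that Tannakian categories over algebraically closed fields are neutral (see \cite{Coulembier}).

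Section~\ref{Basics} introduces the two dimensions and lists the results that we quote. Differential Tannakian categories and their fibre functors are defined in Section~\ref{Categories}. We construct differential structures on fibre functors in Section~\ref{constructing}, and the fibre functors themselves in Section~\ref{extending}. The main theorems are stated in Section~\ref{equivalence}. Their proofs are completed in Section~\ref{necessity}, which also contains the counterexamples.

\section{Basic Definitions}\label{Basics}

Let $m\Ge1$. A $\Delta$-ring is a commutative ring with $1$ on which $\partial_1,\ldots,\partial_m$ act as commuting derivations; these need not be independent or non-zero. We fix a $\Delta$-field $\K$ of characteristic zero, and $K$ denotes a $\Delta$-field containing $\K$. Let $K[\eps]$ be the ring of dual numbers. Each $\partial_i$ gives a ring homomorphism
$$
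e_i:K\to K[\eps],\quad a\mapsto a+\partial_i(a)\eps.
$$
The ring $K[\Delta]$ is generated by $K$ and commuting elements $\partial_i$ subject to $\partial_i\cdot a=a\cdot\partial_i+\partial_i(a)$. The field $K$ is a left module over it.

\begin{defn}
We write $\dim K\Le1$ if every finite extension of $K$ has trivial Brauer group. The {\it linear dimension} $\ldim K$ is the injective dimension of the left $K[\Delta]$-module $K$. Thus, $\ldim K\Le1$ means that $\Ext^2_{K[\Delta]}(M,K)=0$ for all left $K[\Delta]$-modules $M$.
\end{defn}

In characteristic zero, $\dim K\Le1$ is equivalent to the absolute Galois group of $K$ having cohomological dimension at most one. It holds for algebraically closed fields, for $\C(t)$, and for $\C((t))$ \cite[Section II.3]{Serre}. The linear dimension is computed by the usual Spencer complex, which we recall.

\begin{lem}\label{Koszul}
Let $M$ be a left $K[\Delta]$-module. Define commuting operators on $\Hom_K(M,K)$ by
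\begin{equation}\label{dualconnection}
(\nabla_ia)(\mu)=\partial_i(a(\mu))-a(\partial_i\mu).
\end{equation}
The cohomology of their Koszul complex is $\Ext^\bullet_{K[\Delta]}(M,K)$. In particular, $\Ext^2_{K[\Delta]}(M,K)$ is the group of alternating families $(a_{ij})$ with
$$
\nabla_ia_{jl}+\nabla_ja_{li}+\nabla_la_{ij}=0
$$
modulo the families $(\nabla_ib_j-\nabla_jb_i)$.
\end{lem}
\begin{pf}
The free module $K[\Delta]\otimes_KM$ has the commuting endomorphisms
$$
P\otimes\mu\mapsto P\partial_i\otimes\mu-P\otimes\partial_i\mu.
$$
Filter their Koszul complex by the order of operators. The associated graded complex is the Koszul complex of the variables $\xi_i$ acting on $K[\xi_1,\ldots,\xi_m]\otimes_KM$. Hence, the original complex is a free resolution of $M$. Now apply $\Hom_{K[\Delta]}(\,\cdot\,,K)$.\qed
\end{pf}

\begin{cor}\label{onefree}
If $K$ is injective over $K[\partial_1,\ldots,\partial_{m-1}]$, then $\ldim K\Le1$. In particular, $\ldim K\Le1$ whenever $m=1$.
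\end{cor}
\begin{pf}
The Koszul complex of $\nabla_1,\ldots,\nabla_{m-1}$ has cohomology only in degree $0$. The full Koszul complex is the shifted cone of $\nabla_m$ acting on it, so it has cohomology only in degrees $0$ and $1$.\qed
\end{pf}

\begin{rem}\label{concrete}
By Baer's criterion, $\ldim K=0$ if and only if every linear system $P_1y=b_1,\ldots,P_ry=b_r$ that satisfies its compatibility conditions has a solution in $K$. Differentially closed fields have this property. Likewise, $\ldim K\Le1$ if and only if $\Ext^1_{K[\Delta]}(J,K)=0$ for all left ideals $J$. This asks for solutions of the compatible systems $Qy=b$ only when the rows of $Q$ generate the relations among some operators $P_1,\ldots,P_r$. For the operators $\partial_1,\ldots,\partial_m$ it says that closed $2$-forms are exact. The second condition is strictly weaker than the first: take $K$ differentially closed for $\partial_1,\ldots,\partial_{m-1}$, with $\partial_m=0$.
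\end{rem}

A {\it Tannakian category} over $\K$ is an essentially small $\K$-linear rigid abelian symmetric tensor category with $\End(\one)=\K$ in which the dimension of every object is a non-negative integer. A {\it fibre functor} over a $\K$-algebra $R$ is an exact $\K$-linear symmetric tensor functor to $R$-modules. A {\it Tannakian subcategory} is a strictly full subcategory containing $\one$ and closed under $\oplus$, $\otimes$, duals, and subquotients. The one generated by $X$ is denoted by $\langle X\rangle_\otimes$. We use the following results.

\begin{enumerate}
\item[(T1)] A Tannakian category has a fibre functor over some field extension of $\K$ \cite[Th\'eor\`eme 7.1]{Deligne}.
\item[(T2)] If $\omega$ and $\eta$ are fibre functors over $R$, then $\Isom^\otimes(\omega,\eta)$ is an affine faithfully flat $R$-scheme and a torsor under $\Aut^\otimes(\omega)$. The fibre functors form an affine fpqc gerbe \cite[Section 1]{Deligne}.
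\item[(T3)] If $\eta$ is a fibre functor over a field and $\Cat'$ is a Tannakian subcategory, then $\Aut^\otimes(\eta)\to\Aut^\otimes(\eta|_{\Cat'})$ is faithfully flat \cite[III.3.3.3]{Saavedra}.
\item[(T4)] Let $\mathcal G$ be an affine fpqc gerbe over a field $K$ of characteristic zero such that the automorphism group of some object over a field is of finite type. Then $\mathcal G$ is a smooth algebraic stack \cite[Proposition 3.1]{BV}, and so defines a class in non-abelian Galois $H^2$. It has an object over $K$ if $\dim K\Le1$ (Grothendieck and Springer \cite[Theorem 3.5]{Springer}; see also \cite{FSS}). It also has one if the automorphism group is unipotent (Douai; see \cite[Section 4]{Borovoi}).
\end{enumerate}

An inverse limit of finite dimensional discrete $K$-vector spaces is called {\it linearly compact}. Closed subspaces of such a space, and the quotients by them, are again linearly compact. Such a space is the full dual of its continuous dual, and a chain of non-empty closed affine subspaces in it has a non-empty intersection. Similarly, a directed inverse limit of non-empty finite dimensional affine spaces is non-empty. For these facts see \cite[Chapter II]{Lefschetz}.

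\section{Differential Tannakian categories}\label{Categories}

The axioms are modelled on parametrised equations.

\begin{exmp}\label{equations}
Suppose that $K$ has a further derivation $\delta$, commuting with $\Delta$, such that $K^\delta=\K$. We call a system
\begin{equation}\label{system}
\delta Y=AY,\quad A\in\Mn_n(K),
\end{equation}
an {\it equation with constants $\K$}. Applying $e_i$ to it gives
$$
\delta(Y+\eps\,\partial_iY)=(A+\eps\,\partial_iA)(Y+\eps\,\partial_iY).
$$
On the Tannakian category of finite dimensional $\delta$-modules over $K$, this operation is the functor
\begin{equation}\label{standard}
F_iX=K[\eps]\otimes_{e_i,K}X,
\end{equation}
where $\delta\eps=0$. The module $F_iX$ is an extension of $X$ by $X$. The functor $F_i$ takes tensor products over $K$ to tensor products over $K[\eps]$. Since $\partial_i$ and $\partial_j$ commute, $F_iF_jX$ and $F_jF_iX$ are canonically isomorphic.
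\end{exmp}

\subsection{Definition}

\begin{defn}\label{MainDefinition}
A {\it differential Tannakian category} over $\K$ is a Tannakian category $\Cat$ over $\K$ with the following data.
\begin{enumerate}
\item For each $i$, an additive functor $F_i:\Cat\to\Cat$ and a natural exact sequence
$$
0\longrightarrow X\stackrel{\iota_i}{\longrightarrow}F_iX\stackrel{\varphi_i}{\longrightarrow}X\longrightarrow0.
$$
We put $\eps_i=\iota_i\varphi_i$, so that $\eps_i^2=0$, and require
$$
F_i(af)=(a+\partial_i(a)\eps_i)F_i(f)
$$
for all $a\in\K$ and all morphisms $f$.
\item Natural isomorphisms of $\K[\eps_i]$-modules in $\Cat$
$$
F_iX\otimes_{\K[\eps_i]}F_iY\cong F_i(X\otimes Y),\qquad\K[\eps_i]\otimes\one\cong F_i\one,
$$
that reduce to the identity modulo $\eps_i$ and are compatible with the associativity, commutativity, and unit constraints.
\item For $i\ne j$, an isomorphism $c_{ij}:F_jF_i\to F_iF_j$ of tensor functors from $\Cat$ to the $\K[\eps_i,\eps_j]$-modules in $\Cat$, where $\eps_i$ acts on $F_jF_iX$ as $F_j(\eps_i)$. We require that $c_{ji}c_{ij}=\id$ and $\varphi_ic_{ij}=F_j(\varphi_i)$. For distinct $i,j,l$, we also require that the two isomorphisms $F_lF_jF_i\to F_iF_jF_l$ composed of three of the $c$'s be equal.
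\end{enumerate}
The category is {\it finitely generated} if some object lies in no proper Tannakian subcategory stable under all the $F_i$.
\end{defn}

The functors $F_i$ are exact by (1). By (3), composites of distinct $F_i$ taken in different orders are identified unambiguously, and we make these identifications without mention.

\begin{rem}
For $m=1$, condition (3) is empty, and (1) and (2) are the axioms in the form given by Kamensky \cite{Kamensky}, where $F_iX\otimes_{\K[\eps_i]}F_iY$ appears as a Baer sum. The Leibniz morphism $T_{X,Y}$ of \cite{Ovch} is the map from this object to $F_iX\otimes F_iY$ induced by $\eps_i\otimes1+1\otimes\eps_i$. We do not use the auxiliary morphisms $S_X$ and $D_X$ of \cite{Ovch}, and we do not claim that the two lists of axioms are equivalent. All the conditions of Definition~\ref{MainDefinition} hold in $\Rep_G$, so each is necessary for a category to be reconstructed together with its differential structure. They also hold for comodules over differential Hopf algebroids, which is the setting of \cite{GGO}.
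\end{rem}

Let $\omega$ be a fibre functor of $\Cat$ over $K$. We denote a morphism of $\Cat$ and its image under $\omega$ by the same letter. The space $\omega(F_iX)$ is a free $K[\eps_i]$-module, and (2) gives a $K[\eps_i]$-bilinear product
$$
\omega(F_iX)\times\omega(F_iY)\to\omega(F_i(X\otimes Y)),
$$
which we write with a dot.

\begin{defn}\label{diffstructure}
A {\it $\partial_i$-connection} on $\omega$ is a family of additive maps $s_i:\omega(X)\to\omega(F_iX)$, natural in $X$, such that
$$
\varphi_is_i=\id,\quad s_i(av)=(a+\partial_i(a)\eps_i)s_i(v),\quad s_i(v\otimes w)=s_i(v)\cdot s_i(w),\quad s_i(1)=1
$$
for $a\in K$. A {\it differential structure} on $\omega$ is a tuple $(s_1,\ldots,s_m)$ of such connections with
$$
s_is_j=s_js_i:\omega(X)\to\omega(F_iF_jX)\quad\text{for all }i\ne j.
$$
A {\it differential fibre functor} is a fibre functor with a differential structure.
\end{defn}

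Equivalently, a $\partial_i$-connection is a tensor isomorphism
\begin{equation}\label{connectioniso}
K[\eps]\otimes_{e_i,K}\omega(X)\to\omega(F_iX),\quad b\otimes v\mapsto b\,s_i(v),
\end{equation}
that reduces to the identity modulo $\eps=\eps_i$. In Example~\ref{equations}, the maps $s_i(v)=1\otimes v$ make the forgetful functor a differential fibre functor over $K$.

\subsection{Differential comodules}

Let $H$ be a commutative Hopf algebra over $\K$ that is a $\Delta$-algebra and whose structure maps commute with $\Delta$. It represents a group-valued functor $G$ on $\Delta$-$\K$-algebras. We call $G$ a {\it linear differential algebraic group} if $H$ is finitely $\Delta$-generated, and a {\it pro-linear} one if $H$ is a directed union of finitely $\Delta$-generated Hopf subalgebras.

Let $\Rep_G$ be the category of finite dimensional $H$-comodules. If $V$ has the coaction matrix $Z$ in a basis $(v_r)$, then $F_iV=\K[\eps]\otimes_{e_i,\K}V$ is given the coaction matrix $Z+\eps\,\partial_iZ$ in the $\K[\eps]$-basis $(1\otimes v_r)$. This makes $\Rep_G$ a differential Tannakian category. Its forgetful functor is a differential fibre functor over $\K$. An {\it equivalence} of differential Tannakian categories is a $\K$-linear tensor equivalence $\Phi$ with isomorphisms $\Phi F_i\cong F_i\Phi$ that respect the data of Definition~\ref{MainDefinition}.

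\section{Main result}

\subsection{Constructing a differential structure}\label{constructing}

\begin{thm}\label{StructureTheorem}
Let $\Cat$ be a differential Tannakian category over $\K$, and let $K\supset\K$ be a $\Delta$-field with $\ldim K\Le1$. Then every fibre functor $\omega$ of $\Cat$ over $K$ admits a differential structure.
\end{thm}

We need two lemmas, which hold without any assumption on $\ldim K$. Let $\g$ be the Lie algebra of $\Aut^\otimes(\omega)$. It consists of the natural families $x_X\in\End_K(\omega(X))$ with
$$
x_{X\otimes Y}=x_X\otimes1+1\otimes x_Y.
$$
The ideals $\g_X=\{x\mid x_X=0\}$ have finite codimension, and we take them as a basis of neighbourhoods of zero. Then $\g$ is closed in $\prod_X\End_K(\omega(X))$, so it is linearly compact.

\begin{lem}\label{firstorder}
For each $i$, there is a $\partial_i$-connection $s_i$ on $\omega$. The $\partial_i$-connections are exactly the maps $s_i+\iota_iy$ with $y\in\g$.
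\end{lem}
\begin{pf}
We start with the second statement. Any natural additive section of $\varphi_i$ has the form $s_i+\iota_iy$ with $y$ natural and additive. Since $\eps_i\iota_i=0$, it is semilinear as in Definition~\ref{diffstructure} if and only if $y$ is $K$-linear. From $\iota_i=\eps_is_i$ we get
\begin{equation}\label{iotaproduct}
\iota_iv\cdot s_iw=\iota_i(v\otimes w)=s_iv\cdot\iota_iw,\qquad\iota_iv\cdot\iota_iw=0.
\end{equation}
So the section is multiplicative if and only if $y(v\otimes w)=yv\otimes w+v\otimes yw$. This identity also implies $y_{\one}=0$.

For the existence, make $K[\eps]$ a $\K$-algebra through $e_i$. Both sides of~\eqref{connectioniso} are then fibre functors over $K[\eps]$, and both reduce to $\omega$ modulo $\eps$. Restrict them to $\langle X\rangle_\otimes$. The group $\Aut^\otimes(\omega|_{\langle X\rangle_\otimes})$ is a closed subgroup of $\GL(\omega(X))$, and it is smooth because the characteristic is zero. By (T2), the scheme of isomorphisms between the two restrictions is a torsor under the base change of this group along $e_i$. It is therefore smooth over $K[\eps]$, and its $K$-point given by the identity of $\omega$ lifts to $K[\eps]$.

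Thus, the set $\Sigma_X$ of connections defined on the objects of $\langle X\rangle_\otimes$ is non-empty. By the first paragraph, $\Sigma_X$ is an affine space under the Lie algebra of $\Aut^\otimes(\omega|_{\langle X\rangle_\otimes})$, which is finite dimensional. The subcategories $\langle X\rangle_\otimes$ form a directed set, and the restriction maps are affine. Hence, $\varprojlim\Sigma_X$ is non-empty.\qed
\end{pf}

For $m=1$ this already proves the theorem. In general, we have to control the curvature.

\begin{lem}\label{curvature}
Let $s=(s_1,\ldots,s_m)$ be any tuple of connections. There are unique maps $\nabla_i:\g\to\g$ and elements $R_{ij}\in\g$ such that $R_{ii}=0$ and
\begin{equation}\label{nablaR}
s_ix-xs_i=\iota_i\nabla_i(x),\qquad s_is_j-s_js_i=\iota_i\iota_jR_{ij}\quad(i\ne j)
\end{equation}
for all $x\in\g$. They have the following properties.
\begin{enumerate}
\item The map $\nabla_i$ is additive and continuous, and, for $a\in K$ and $x,z\in\g$,
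$$
\nabla_i(ax)=\partial_i(a)x+a\nabla_ix,\qquad\nabla_i[x,z]=[\nabla_ix,z]+[x,\nabla_iz].
$$
\item We have $R_{ji}=-R_{ij}$ and
\begin{equation}\label{Bianchi}
[\nabla_i,\nabla_j]=\ad R_{ij},\qquad\nabla_iR_{jl}+\nabla_jR_{li}+\nabla_lR_{ij}=0.
\end{equation}
\item For $y\in\g^m$, the tuple $s+y:=(s_i+\iota_iy_i)_i$ gives
\begin{equation}\label{gauge}
\nabla_i'=\nabla_i+\ad y_i,\qquad R_{ij}'=R_{ij}+\nabla_iy_j-\nabla_jy_i+[y_i,y_j].
\end{equation}
\end{enumerate}
\end{lem}
\begin{pf}
By naturality, $x$ commutes with $\iota_i$, $\varphi_i$, and $c_{ij}$, and it satisfies the Leibniz rule for the dot product. So $s_ix-xs_i$ is killed by $\varphi_i$ and equals $\iota_iy$ for a unique natural $y$. This $y$ is $K$-linear because $\eps_i\iota_i=0$, and it satisfies the Leibniz rule by~\eqref{iotaproduct}. We put $\nabla_ix=y$. The two formulas in (1) follow by expanding $s_i(ax)-(ax)s_i$ and $s_ixz-xzs_i$. If $x$ vanishes on $F_iX$, then it vanishes on the quotient $X$, and so $\nabla_ix$ vanishes on $X$. This gives the continuity.

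Let $i\ne j$. Both $s_is_j$ and $s_js_i$ are multiplicative. Both are semilinear with respect to the same homomorphism
$$
a\mapsto a+\partial_i(a)\eps_i+\partial_j(a)\eps_j+\partial_i\partial_j(a)\eps_i\eps_j.
$$
By Definition~\ref{MainDefinition}(3), both project to $s_j$ in $\omega(F_jX)$ and to $s_i$ in $\omega(F_iX)$. The common kernel of these two projections is the image of the injection $\iota_i\iota_j=\eps_i\eps_js_is_j$. Hence, $s_is_j-s_js_i=\iota_i\iota_jR_{ij}$ for a unique natural $R_{ij}$. The calculation in the first paragraph of the proof of Lemma~\ref{firstorder}, with $\eps_i\eps_j$ in place of $\eps_i$, shows that $R_{ij}\in\g$.

Next, we have
$$
c_{ij}F_j(\iota_i)F_j(\varphi_i)=c_{ij}F_j(\eps_i)=\eps_ic_{ij}=\iota_iF_j(\varphi_i).
$$
Since $F_j(\varphi_i)$ is an epimorphism, $c_{ij}F_j(\iota_i)=\iota_i$. By the naturality of $s_j$ and $\iota_j$, it follows that $\iota_i$ commutes with $s_j$ and with $\iota_j$. In particular, $R_{ji}=-R_{ij}$.

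The identities~\eqref{nablaR} hold on every object, including the objects $F_lX$. We may therefore compute with commutators of the maps between the spaces $\omega(X)$, $\omega(F_iX)$, $\omega(F_iF_jX)$, and $\omega(F_iF_jF_lX)$. The last condition of Definition~\ref{MainDefinition}(3) ensures that the identifications made on $\omega(F_iF_jF_lX)$ are consistent. The Jacobi identity gives
\begin{align*}
\iota_i\iota_j[R_{ij},x]&=[s_i,[s_j,x]]-[s_j,[s_i,x]]=\iota_i\iota_j(\nabla_i\nabla_jx-\nabla_j\nabla_ix),\\
0&=\sum_{\rm cyclic}[s_i,[s_j,s_l]]=\iota_i\iota_j\iota_l\sum_{\rm cyclic}\nabla_iR_{jl}
\end{align*}
for distinct indices. The maps $\iota_i$ are injective, so this proves~\eqref{Bianchi}; for repeated indices there is nothing to prove. Expanding $[s_i+\iota_iy_i,x]$ and $[s_i+\iota_iy_i,s_j+\iota_jy_j]$ gives~\eqref{gauge}.\qed
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{StructureTheorem}.}
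We must find a tuple $s$ of connections with all $R_{ij}=0$. Call a pair $(s,\h)$ {\it admissible} if $\h$ is a closed Lie $K$-subalgebra of $\g$ and
$$
\nabla_i\h\subset\h,\qquad R_{ij}\in\h\qquad\text{for all }i,j,
$$
where $\nabla_i$ and $R_{ij}$ are attached to $s$. By~\eqref{gauge}, this property depends only on the set $s+\h^m$, which we then also call admissible. It is a closed affine subspace of the space of all tuples of connections, and the latter is an affine space under $\g^m$. By Lemma~\ref{firstorder}, the whole space is non-empty and admissible.

Consider a chain of admissible sets, with subalgebras $\h_\alpha$. By linear compactness, they have a common point $s$. Each $(s,\h_\alpha)$ is admissible, and so is $(s,\bigcap\h_\alpha)$. By Zorn's lemma, there is a minimal admissible set $s+\h^m$. It suffices to show that $\h=0$.

{\it Step 1. Every quotient of $\h$ by an open ideal is nilpotent.}
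Fix $x\in\h$. The Fitting decompositions of $\ad x$ on the finite dimensional quotients $\h/(\h\cap\g_X)$ are compatible with each other. In the limit they give
$$
\h=\h_0\oplus\h_1,\qquad\h_0=\{z\in\h\mid(\ad x)^nz\to0\}.
$$
Here $\h_0$ is a closed subalgebra containing $x$, and $\ad x$ is bijective on $\h_1$. Choose $y_i\in\h_1$ so that $[x,y_i]$ is the $\h_1$-component of $\nabla_ix$. Replacing $s$ by $s+y$, we may assume by~\eqref{gauge} that
$$
\nabla_ix\in\h_0\quad\text{for all }i.
$$
For $z\in\h_0$ we have
$$
(\ad x)^n\nabla_iz=\nabla_i\big((\ad x)^nz\big)-\sum_{a+b=n-1}(\ad x)^a\big[\nabla_ix,(\ad x)^bz\big].
$$
The first term on the right tends to zero because $\nabla_i$ is continuous. Modulo an open ideal of $\h$ of codimension $N$, the operator $(\ad x)^N$ kills $\h_0$. Since $z$ and all the brackets in the sum lie in $\h_0$, every summand vanishes modulo this ideal once $n\Ge2N$. Therefore, $\nabla_i\h_0\subset\h_0$.

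By~\eqref{Bianchi}, it follows that $[R_{ij},x]=[\nabla_i,\nabla_j]x\in\h_0$. So $(\ad x)^nR_{ij}\to0$, that is, $R_{ij}\in\h_0$. Hence, $(s,\h_0)$ is admissible, and $\h_0=\h$ by minimality. Thus, every $x\in\h$ acts nilpotently on every quotient of $\h$ by an open ideal, and Engel's theorem applies.

{\it Step 2. The commutator $[\h,\h]$ is dense in $\h$.}
Let $\h'$ be its closure and $\mathfrak a=\h/\h'$. The operators $\nabla_i$ preserve $\h'$. They commute on $\mathfrak a$ by~\eqref{Bianchi}, because $R_{ij}\in\h$. Let $M$ be the continuous dual of $\mathfrak a$. The formula
$$
(\partial_i\mu)(a)=\partial_i(\mu(a))-\mu(\nabla_ia)
$$
makes $M$ a left $K[\Delta]$-module. We have $\mathfrak a=\Hom_K(M,K)$, and $\nabla_i$ acts on it by~\eqref{dualconnection}. By~\eqref{Bianchi} and Lemma~\ref{Koszul}, the images of the $R_{ij}$ in $\mathfrak a$ define a class in $\Ext^2_{K[\Delta]}(M,K)$. This group vanishes because $\ldim K\Le1$. So there is $y\in\h^m$ with
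$$
R_{ij}+\nabla_iy_j-\nabla_jy_i\in\h'\quad\text{for all }i,j.
$$
By~\eqref{gauge}, the pair $(s+y,\h')$ is admissible. Hence, $\h'=\h$ by minimality.

By the two steps, each quotient $\h/(\h\cap\g_X)$ is nilpotent and equal to its own commutator, so it is zero. Therefore, $\h=0$.\qed
\end{pf*}

\subsection{Extending fibre functors}\label{extending}

The next statement does not involve derivations. We need it for categories without a tensor generator, since prolongation can produce those even from a single object.

\begin{thm}\label{ExtensionTheorem}
Let $\Cat$ be a Tannakian category over $\K$, let $\Cat_0$ be a Tannakian subcategory, and let $\omega_0$ be a fibre functor of $\Cat_0$ over a field $K$. Suppose that $\dim K\Le1$, or that $\Cat_0$ contains all simple objects of $\Cat$. Then $\omega_0$ extends to a fibre functor of $\Cat$ over $K$.
\end{thm}
\begin{pf}
We may assume that $\Cat$ is small. We well-order its objects and use transfinite induction, taking unions at the limit steps. It is then enough to extend a fibre functor $\omega'$ over $K$ from a Tannakian subcategory $\Cat'\supset\Cat_0$ to the Tannakian subcategory $\Cat''$ generated by $\Cat'$ and one object $X$.

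For a $K$-algebra $R$, let $\mathcal G(R)$ be the groupoid of pairs $(\eta,\alpha)$, where $\eta$ is a fibre functor of $\Cat''$ over $R$ and $\alpha:\eta|_{\Cat'}\to R\otimes_K\omega'$ is a tensor isomorphism. By (T2), $\mathcal G$ is an fpqc stack with affine diagonal. By (T1) and (T2), it has an object $(\eta,\alpha)$ over some field $E\supset K$.

Take two objects of $\mathcal G(R)$. After a faithfully flat extension, $R$ is an $E$-algebra and both underlying functors are isomorphic to $R\otimes_E\eta$. The two objects then differ by an $R$-point of $\Aut^\otimes(\eta|_{\Cat'})$. By (T3), this point lifts to $\Aut^\otimes(\eta)$ after a further faithfully flat extension, over which the objects become isomorphic. So $\mathcal G$ is an affine gerbe over $K$.

The automorphism group of $(\eta,\alpha)$ is
$$
N=\ker\big(\Aut^\otimes(\eta)\to\Aut^\otimes(\eta|_{\Cat'})\big).
$$
Since $\Cat'$ and $X$ generate $\Cat''$, the group $N$ acts faithfully on $\eta(X)$. It is thus a closed subgroup of $\GL(\eta(X))$. If $\Cat_0$ contains all simple objects, then $N$ acts trivially on the images of the composition factors of $X$, so $N$ is unipotent. Under either hypothesis, (T4) provides an object $(\eta_0,\alpha_0)$ of $\mathcal G(K)$. Transporting $\eta_0$ along $\alpha_0$ on the objects of $\Cat'$ gives an extension of $\omega'$.\qed
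\end{pf}

\begin{cor}\label{existence}
If $\dim K\Le1$ and $\ldim K\Le1$, then every differential Tannakian category over $\K$ has a differential fibre functor over $K$. In particular, one exists over a differential closure of $\K$ and, if $m=1$, over the algebraic closure of $\K$.
\end{cor}
\begin{pf}
Apply Theorem~\ref{ExtensionTheorem} with $\Cat_0=\langle\one\rangle_\otimes$, and then Theorem~\ref{StructureTheorem}. For the last sentence, use Remark~\ref{concrete} and Corollary~\ref{onefree}.\qed
\end{pf}

\subsection{Equivalence of categories}\label{equivalence}

A {\it Picard--Vessiot extension} for equation~\eqref{system} is a $\delta$-field $L\supset K$ with $L^\delta=\K$ that is generated by the entries of a matrix $Z\in\GL_n(L)$ satisfying $\delta Z=AZ$. A {\it PPV extension} is defined in the same way, except that $L$ is a $(\{\delta\}\cup\Delta)$-field extension of $K$ and is generated by these entries and their derivatives. In a PPV extension, the subfield $K(Z)$ is a Picard--Vessiot extension.

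\begin{thm}\label{MainTheorem}
For a $\Delta$-field $\K$ of characteristic zero, the following are equivalent:
\begin{enumerate}
\item every differential Tannakian category over $\K$ is equivalent to $\Rep_G$ for a pro-linear differential algebraic group $G$ over $\K$;
\item the same holds for every finitely generated such category;
\item every equation with constants $\K$ has a PPV extension;
\item $\dim\K\Le1$ and $\ldim\K\Le1$.
\end{enumerate}
For $m=1$, condition {\rm(4)} reduces to $\dim\K\Le1$.
\end{thm}

\begin{thm}\label{SecondTheorem}
For a $\Delta$-field $\K$ of characteristic zero, the following are equivalent:
\begin{enumerate}
\item $\ldim\K\Le1$;
\item every fibre functor over $\K$ of a differential Tannakian category over $\K$ admits a differential structure;
\item a differential Tannakian category over $\K$ is equivalent to some $\Rep_G$ whenever the Tannakian subcategory generated by its simple objects has a fibre functor over $\K$;
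\item every equation with constants $\K$ that has a Picard--Vessiot extension has a PPV extension.
\end{enumerate}
For $m=1$, all four statements hold over every $\K$.
\end{thm}

The proofs end in Section~\ref{necessity}. We first pass from differential fibre functors to groups and to PPV extensions. This passage is known \cite{OvchTannakian,Kamensky,GGO}; we give the short arguments so that everything rests on Definition~\ref{MainDefinition}.

Let $\omega$ and $\eta$ be differential fibre functors of $\Cat$ over $K$. Let $B$ be the coordinate ring of $\Isom^\otimes(\omega,\eta)$ and $u:B\otimes\omega\to B\otimes\eta$ the universal isomorphism. Choose bases of $\omega(X)$ and $\eta(X)$, and let $Z_X$ be the matrix of $u_X$. The entries of all the $Z_X$ generate $B$ over $K$. The maps $s_i$ take the chosen bases to $K[\eps_i]$-bases of $\omega(F_iX)$ and $\eta(F_iX)$.

\begin{lem}\label{IsomLemma}
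The derivations $\partial_i$ extend to commuting derivations of $B$ such that, in these bases, the matrix of $u_{F_iX}$ is $Z_X+\eps_i\,\partial_iZ_X$.
\end{lem}
\begin{pf}
Make $B[\eps]$ a $K$-algebra through $e_i$. By~\eqref{connectioniso}, the maps $u_{F_iX}$ form a point of $\Isom^\otimes(\omega,\eta)$ over this algebra, and it reduces to $u$ modulo $\eps$. This point is a homomorphism $B\to B[\eps]$ that extends $e_i$ and has the form $b\mapsto b+\partial_i(b)\eps$. This defines $\partial_i$ and proves the formula.

Applying the formula twice, we see that, in the bases obtained by applying $s_js_i$, the matrix of $u_{F_jF_iX}$ is
$$
Z_X+\eps_i\,\partial_iZ_X+\eps_j\,\partial_jZ_X+\eps_i\eps_j\,\partial_j\partial_iZ_X.
$$
Since $u$ commutes with $c_{ij}$ and $s_js_i=s_is_j$ for both functors, we get $\partial_j\partial_iZ_X=\partial_i\partial_jZ_X$.\qed
\end{pf}

\begin{prop}\label{reconstruction}
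If $\Cat$ has a differential fibre functor $\omega$ over $\K$, then $\Cat$ is equivalent to $\Rep_G$ for a pro-linear differential algebraic group $G$.
\end{prop}
\begin{pf}
Take $\eta=\omega$ in Lemma~\ref{IsomLemma}, and write $H$ for $B$. By ordinary Tannaka duality \cite{Saavedra,Deligne}, $H$ is a Hopf algebra, and $\omega$ identifies $\Cat$ with the category of finite dimensional $H$-comodules. The coaction matrices are the $Z_X$. The comultiplication, counit, and antipode send $Z_X$ to the matrix product $Z_X\otimes Z_X$, to the identity matrix, and to $Z_X^{-1}$, respectively. Comparing the coefficients of $\eps_i$ in the same formulas for $Z_X+\eps_i\,\partial_iZ_X$ shows that these three maps commute with $\partial_i$.

The algebra $H$ is the directed union of the Hopf subalgebras $\Delta$-generated by the entries of $Z_X$ and $1/\det Z_X$. So it represents a pro-linear differential algebraic group $G$. By Lemma~\ref{IsomLemma}, the maps~\eqref{connectioniso} are isomorphisms of comodules. They respect the data of Definition~\ref{MainDefinition} by Definition~\ref{diffstructure}.\qed
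\end{pf}

Let $V$ be the $\delta$-module of equation~\eqref{system}. Let $\Cat_V$ be the smallest Tannakian subcategory of the category of $\delta$-modules that contains $V$ and is stable under the functors~\eqref{standard}. It is a finitely generated differential Tannakian category over $\K$. The $\delta$-modules whose composition factors lie in $\langle V\rangle_\otimes$ form a Tannakian subcategory, which is stable under the $F_i$ because $F_iX$ is an extension of $X$ by $X$. Hence,
\begin{equation}\label{simples}
\text{all simple objects of $\Cat_V$ lie in $\langle V\rangle_\otimes$.}
\end{equation}

\begin{prop}\label{PPV}
If $\Cat_V$ has a differential fibre functor $\omega$ over $\K$, then equation~\eqref{system} has a PPV extension.
\end{prop}
\begin{pf}
Apply Lemma~\ref{IsomLemma} to $K\otimes_{\K}\omega$ and the forgetful functor, using $\K$-bases of the spaces $\omega(X)$. We recall from \cite[9.2--9.6]{Deligne} that the algebra $B_X$ defined like $B$ for the subcategory $\langle X\rangle_\otimes$ is a domain. It has a unique derivation $\delta$, extending that of $K$, for which $u$ maps each $\omega(X')$, $X'\in\langle X\rangle_\otimes$, to horizontal vectors. The field of $\delta$-constants of its fraction field is $\K$. By (T2) and (T3), $B$ is the directed union of the $B_X$, so it has the same properties.

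If $X$ is given by the system with matrix $A_X$, then $\delta Z_X=A_XZ_X$. For $F_iX$ this reads
$$
\delta(Z_X+\eps\,\partial_iZ_X)=(A_X+\eps\,\partial_iA_X)(Z_X+\eps\,\partial_iZ_X).
$$
Therefore, $\delta\partial_iZ_X=\partial_i(A_XZ_X)=\partial_i\delta Z_X$, and $\delta$ commutes with $\partial_i$ on $B$. In the fraction field of $B$, the entries of $Z_V$ and their derivatives generate a PPV extension of $K$.\qed
\end{pf}

\subsection{Necessity of the conditions}\label{necessity}

The mechanism of the obstruction is visible in a small example. Iterated integrals are used in a related way in \cite{GO}, for a question about isomonodromy.

\begin{exmp}\label{dilogarithm}
Let $\K$ be the algebraic closure of $\C(t_1,t_2)$, with $\partial_i=\partial/\partial t_i$. Let
$$
K=\K(x,p,q),\qquad p=\log(t_1x),\qquad q=\log(t_2(x-1)),\qquad\delta=\partial/\partial x.
$$
No non-trivial $\K$-linear combination of $1/x$ and $1/(x-1)$ is a $\delta$-derivative in $\K(x)$. So $K^\delta=\K$ by Ostrowski's theorem. We claim that the equation
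\begin{equation}\label{integral}
\delta Y=\begin{pmatrix}0&f\\0&0\end{pmatrix}Y
\end{equation}
with $f=p/(x-1)$ has no PPV extension, although $\K$ is algebraically closed.

Suppose that $L$ is one. The second row of a fundamental matrix is a non-zero vector over $\K$, so there is $y\in L$ with $\delta y=f$. Since $\partial_1f=\delta(q/t_1)$ and $\partial_2f=0$, we have
$$
\partial_1y=q/t_1+a_1,\qquad\partial_2y=a_2
$$
for some $a_1,a_2\in\K$. The equality $\partial_1\partial_2y=\partial_2\partial_1y$ gives
$$
\partial_1a_2-\partial_2a_1=\frac1{t_1t_2}.
$$
Taking normalised traces, we may assume that $a_1,a_2\in\C(t_1,t_2)$. In $\C((t_1))((t_2))$, the coefficient of $t_1^{-1}t_2^{-1}$ on the left-hand side is zero, which is a contradiction.
\end{exmp}

Every failure of the condition $\ldim\K\Le1$ can be realised in this way. We shall use the following observation. Let $K$ be generated over $\K$ by algebraically independent elements $\delta^nz$, where $n\Ge0$ and $z$ runs over some set, and let $\delta\K=0$. Then $K^\delta=\K$. Indeed, if $g\in K$ involves $\delta^nz$ and $n$ is maximal for this $z$, then $\delta g$ involves $\delta^{n+1}z$.

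\begin{lem}\label{ExtLemma}
If $\ldim\K>1$, then some equation with constants $\K$ has a Picard--Vessiot extension but no PPV extension.
\end{lem}
\begin{pf}
Put $\D=\K[\Delta]$. By Remark~\ref{concrete}, there are a left ideal $J\subset\D$ and a non-split exact sequence of left $\D$-modules
$$
0\longrightarrow\K\longrightarrow E\stackrel{\pi}{\longrightarrow}J\longrightarrow0.
$$
Let $w_0\in E$ be the image of $1\in\K$. Consider the $\D$-module
$$
W=E\oplus\D f_0\oplus\D f_1\oplus\cdots,
$$
where the $f_n$ are free generators. Define a $\D$-linear map $\delta:W\to W$ by
$$
\delta w=\pi(w)f_0\quad(w\in E),\qquad\delta f_n=f_{n+1}.
$$
The operators $\delta$ and $\partial_i$ kill $w_0$. They extend to commuting derivations of the polynomial ring $\Sym_{\K}(W)/(w_0-1)$, with $\delta\K=0$. Let $K$ be the fraction field of this ring.

Choose a $\K$-basis of $J$ and lift it to $E$. Add to these lifts the elements $Pf_0$, where $P$ runs over a basis of a complement of $J$ in $\D$. If $z$ runs over the resulting set, then $w_0$ and the $\delta^nz$, $n\Ge0$, form a basis of $W$. By the observation above, $K^\delta=\K$.

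Consider equation~\eqref{integral} with $f=f_0$. If $f_0\in\delta K$, then $K$ is a Picard--Vessiot extension for it. Otherwise, so is the transcendental extension $K(y)$ with $\delta y=f_0$, because adjoining a primitive of a non-derivative adds no constants.

Suppose that there is a PPV extension $L$. As in Example~\ref{dilogarithm}, it contains $y$ with $\delta y=f_0$. The map
$$
r:E\to L,\qquad r(w)=w-\pi(w)y,
$$
is $\D$-linear, and $\delta r(w)=\pi(w)f_0-\pi(w)\delta y=0$. So $r$ takes values in $L^\delta=\K$. Since $r(w_0)=1$, it splits the sequence, which is a contradiction.\qed
\end{pf}

The other condition is forced by a general form of the phenomenon found by Seidenberg \cite{Seidenberg} over the real numbers.

\begin{lem}\label{BrauerLemma}
If $\dim\K\Le1$ fails, then some equation with constants $\K$ has no Picard--Vessiot extension, and hence no PPV extension.
\end{lem}
\begin{pf}
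Let $\mathcal A$ be a non-split central simple algebra of degree $n$ over a finite extension $\K'$ of $\K$. Let $E$ be the function field of the Weil restriction to $\K$ of the Severi--Brauer variety of $\mathcal A$. This restriction is geometrically a product of projective spaces. So $\K$ is algebraically closed in $E$, and the field $E\otimes_{\K}\K'$ splits $\mathcal A$.

Choose a transcendence basis $z_1,\ldots,z_d$ of $E$ over $\K$. Let $K_0$ be the field of differential rational functions over $\K$ in the $(\{\delta\}\cup\Delta)$-indeterminates $z_1,\ldots,z_d$, with $\delta\K=0$. By the observation above, $K_0^\delta=\K$. The field
$$
K=E\otimes_{\K(z_1,\ldots,z_d)}K_0
$$
is finite over $K_0$, so the derivations extend uniquely to $K$ and still commute. The minimal polynomial over $K_0$ of an element of $K^\delta$ has coefficients in $K_0^\delta$, so $K^\delta$ is algebraic over $\K$. On the other hand, $K$ is purely transcendental over $E$, so $\K$ is algebraically closed in $K$. Hence, $K^\delta=\K$.

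Extend $\delta$ to $K'=K\otimes_{\K}\K'$ by $\delta\K'=0$, and choose an isomorphism $\mathcal A\otimes_{\K'}K'\cong\Mn_n(K')$. The derivation $\id\otimes\,\delta$ differs from the entrywise derivation by a $K'$-linear one, which is inner. So it has the form $b\mapsto\delta(b)+[a,b]$ for some $a\in\Mn_n(K')$. It follows that the operator $v\mapsto\delta v+av$ on $V=(K')^n$ commutes with $\mathcal A$.

Regard $V$ as a $\delta$-module over $K$, of dimension $n[\K':\K]$. If it had a Picard--Vessiot extension $L$, then $(L\otimes_KV)^\delta$ would be an $\mathcal A$-module of dimension $n[\K':\K]$ over $\K$, and so of dimension $n$ over $\K'$. This would give $\mathcal A\cong\Mn_n(\K')$, which is a contradiction.\qed
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{MainTheorem}.}
The implication (4)$\Rightarrow$(1) follows from Corollary~\ref{existence} and Proposition~\ref{reconstruction}, and (1)$\Rightarrow$(2) is trivial. If (2) holds, then each $\Cat_V$ has a differential fibre functor over $\K$, so (3) holds by Proposition~\ref{PPV}. Lemmas~\ref{ExtLemma} and~\ref{BrauerLemma} give (3)$\Rightarrow$(4). The last sentence of the theorem follows from Corollary~\ref{onefree}.\qed
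\end{pf*}

\begin{pf*}{Proof of Theorem~\ref{SecondTheorem}.}
Theorem~\ref{StructureTheorem} gives (1)$\Rightarrow$(2). Theorem~\ref{ExtensionTheorem} and Proposition~\ref{reconstruction} give (2)$\Rightarrow$(3). Assume (3), and let $L$ be a Picard--Vessiot extension for $V$. Then $X\mapsto(L\otimes_KX)^\delta$ is a fibre functor of $\langle V\rangle_\otimes$ over $\K$. By~\eqref{simples} and (3), the category $\Cat_V$ is equivalent to some $\Rep_G$, and Proposition~\ref{PPV} yields a PPV extension. This proves (4). Lemma~\ref{ExtLemma} gives (4)$\Rightarrow$(1). The last sentence again follows from Corollary~\ref{onefree}.\qed
\end{pf*}

\begin{rem}
By Theorem~\ref{SecondTheorem}, for one parameter every existence theorem for ordinary Picard--Vessiot extensions is also one for PPV extensions. For example, by \cite[Theorem 2.2]{GGO}, it suffices that $\K$ be existentially closed in $K$ as a field. The differential closedness hypothesis of \cite[Theorem 2.5]{GGO} is then not needed.
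\end{rem}

\begin{rem}
Characteristic zero is essential even for $m=1$. Let $\K$ be algebraically closed of characteristic $p$, with the zero derivation. Let $\Cat$ be the category of finite dimensional $\Z/p$-graded vector spaces, whose only fibre functor over $\K$, up to isomorphism, is the forgetful one. Put $F_1X=\K[\eps]\otimes X$. Multiply the obvious tensor structure of $F_1$ in degrees $(a,b)$ by $1+\kappa(a,b)\eps$, where $\kappa(a,b)\in\{0,1\}$ is the carry in the addition of residues modulo $p$. This is a symmetric $2$-cocycle, so the axioms hold. A connection would act in degree $a$ as $1+\lambda_a\eps$, with $\lambda_{a+b}=\lambda_a+\lambda_b+\kappa(a,b)$. Taking $b=1$ and summing over $a$ gives $0=1$. Thus, $\Cat$ has no differential fibre functor over $\K$.
\end{rem}

\end{document}
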